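\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- {\bf #1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\PP{\mathbb P}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cW{\mathcal W}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\ga{\mathfrak a}\def\gG{\mathfrak g}\def\gk{\mathfrak k}\def\gn{\mathfrak n}\def\gu{\mathfrak u}
\def\hG{\hat G}\def\hB{\hat B}\def\hW{\hat W}\def\hl{\hat\lambda}
\def\ad{\operatorname{ad}}\def\eps{\varepsilon}

\begin{document}
\title{Saturation for regular weights in type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
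\maketitle

\begin{abstract}
Kapovich and Millson conjectured that tensor product saturation holds for every semisimple group when the three highest weights are regular. We prove this for $F_4$. The proof compares the eigencones of $F_4$ and $E_6$.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group, with root lattice $Q$. Write $V_\mu$ for the irreducible representation of highest weight $\mu$. For a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of dominant integral weights, set
$m(\lambda)=\dim(V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3})^G$.
We say that {\it saturation holds at $\lambda$} if
$$
\lambda_1+\lambda_2+\lambda_3\in Q\ \text{ and }\ m(N\lambda)\neq0\text{ for some }N\geq1
\quad\Longrightarrow\quad m(\lambda)\neq0.
$$
Kapovich and Millson \cite[Conjecture 1.4]{KM06} predicted that it holds at every triple if $G$ is simply laced, and at every triple of regular weights for any $G$.

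The first prediction is a theorem of Knutson and Tao \cite{KT} in type $A$. It was checked for $D_4$ in \cite{KKM} and for $D_5$, $D_6$ in \cite{Kiers}, and the recent preprint \cite{OA} treats all of type $D$. The second was proved in \cite{KM06} for $B_2$ and $G_2$, where it fails without regularity. For $F_4$, saturation is known deep inside the cone \cite{KM06}. Elsewhere it is known after multiplying the weights by $144$ \cite{KM08}, a factor that the theorem of Hong and Shen \cite{HS} lowers to $72$. We settle the conjecture for this group.

\begin{theo}\label{th:main}
In type $F_4$, saturation holds at every triple of regular dominant integral weights.
\end{theo}

As in \cite{BK10} and \cite{HS}, we compare $G$ with a simply laced group through a diagram involution. In those papers the comparison costs a factor $2$. Three facts allow us to avoid it:
\begin{enumerate}
\item a regular integral point of the eigencone satisfies each Schubert inequality with a margin, which measures the failure of Levi-movability;
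\item thanks to this margin, a well-chosen integral lift of an interior point to $E_6$ violates no inequality by as much as $1$, and hence violates none;
\item these lifts are close enough to being regular that we can prove saturation at them in type $E_6$.
\end{enumerate}
They are proved in Sections \ref{sec:cone}, \ref{sec:fold} and \ref{sec:E6} respectively. We do not assume the saturation conjecture for $E_6$, and we use no computer calculation.

\section{Geometry of eigencones}\label{sec:cone}

\subsection{Inequalities and faces}

\para{Schubert cells.}
Fix $T\subset B\subset G$, with Weyl group $W$, positive roots $\Phi^+$ and half sum $\rho$. Endow $\ga=X(T)\otimes\RR$ with an invariant scalar product, and use it to identify $\ga$ with its dual. We write $\psi\succeq\psi_0$ if $\psi-\psi_0$ is a nonnegative combination of positive roots.

For $\omega\in\ga$, let $P(\omega)$ be the parabolic subgroup whose roots satisfy $(\alpha,\omega)\geq0$. If $\omega$ is dominant, the $T$-fixed points $[\psi]$ of $G/P(\omega)$ are indexed by $\psi\in W\omega$. If $[\psi]\in\overline{B[\psi_0]}$, then $\psi\succeq\psi_0$. A triple $(\psi_i)\in(W\omega)^3$ is {\it intersecting} if general translates of the varieties $\overline{B[\psi_i]}$ meet. In that case all translates meet.

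For $w\in W$, set $\Phi_w=\{\alpha\in\Phi^+:w\alpha\in\Phi^+\}$. Given $w_1,w_2,w_3$, set
$$x_\alpha=1-\#\{i:\alpha\in\Phi_{w_i}\}\qquad(\alpha\in\Phi^+).$$
Since $w^{-1}\rho+\rho$ is the sum of the elements of $\Phi_w$,
\begin{equation}\label{eq:defect}
(\rho,\omega)+\sum_i(\rho,w_i\omega)=-\sum_{\alpha>0}x_\alpha(\alpha,\omega).
\end{equation}
The vanishing of this number is the numerical condition for Levi-movability in \cite{BK06}.

\para{The eigencone.}
Let $K$ be a maximal compact subgroup with $\ga\subset i\gk$. The eigencone $\Gamma(G)$ is the set of dominant $\lambda\in\ga^3$ such that $0\in K\lambda_1+K\lambda_2+K\lambda_3$. Identify $G/P(\omega)$ with $K\omega$. For dominant $\mu$ we then have the Rayleigh inequality
\begin{equation}\label{eq:ray}
(k\mu,Z)\geq(\mu,\psi)\qquad\text{for }k\in K,\ Z\in k\overline{B[\psi]}.
\end{equation}

\begin{theo}\label{th:cone}
\begin{enumerate}
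\item The set $\Gamma(G)$ is a convex polyhedral cone with nonempty interior. An integral triple $\lambda$ lies in it if and only if $m(N\lambda)\neq0$ for some $N\geq1$.
\item Every intersecting triple gives an inequality $\sum_i(\lambda_i,\psi_i)\leq0$ on $\Gamma(G)$. Those with $\omega$ fundamental define $\Gamma(G)$ among dominant triples.
\item Let $\lambda$ be a regular integral triple on the boundary of $\Gamma(G)$. There are a proper standard Levi subgroup $L$ and $L$-dominant weights $\mu_i\in W\lambda_i$ with the following properties. The sum $\sum\mu_i$ lies in the real span of the roots of $L$, and $m(N\lambda)=m_{[L,L]}(N\mu)$ for all $N\geq1$.
\end{enumerate}
\end{theo}

For (1) and (2), see \cite{BS,KLM}. Assertion (3) combines the sufficiency of the inequalities with intersection number one \cite{BK06} and Roth's reduction rule \cite{Roth}.

\subsection{A margin for regular weights}

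\begin{prop}\label{prop:margin}
Let $\lambda\in\Gamma(G)$, with each $\lambda_i-\rho$ dominant. If $\omega$ is dominant and $(w_i\omega)$ is intersecting, then
$$\sum_i(\lambda_i,w_i\omega)\leq-\sum_{\alpha>0}x_\alpha(\alpha,\omega).$$
\end{prop}

\begin{proof}
We minimize the norm of a moment map, as in \cite{Kirwan}. Fix $0<t<1$, so that $\mu_i=\lambda_i-t\rho$ is regular dominant. Choose $A_i\in K\mu_i$ such that $\nu=\sum A_i$ has minimal norm and is dominant. We claim that $\nu\preceq t\rho$.

The first variation gives $[A_i,\nu]=0$. Hence $A_i=k_iv_i^{-1}\mu_i$, with $v_i\in W$ and $k_i\in K$ fixing $\nu$. Let $\gu$ be the nilradical of the Lie algebra of $P(\nu)$. Let $\gn_i\subset\gu$ be the sum of the eigenspaces of $\ad A_i$ with positive eigenvalue. We show that
\begin{equation}\label{eq:direct}
\gu=\gn_1\oplus\gn_2\oplus\gn_3.
\end{equation}
The operator $\sum\ad A_i=\ad\nu$ is positive definite on $\gu$. So no nonzero vector of $\gu$ is orthogonal to all the $\gn_i$, and they span $\gu$.

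Suppose now that $\sum N_i=0$ with $N_i\in\gn_i$. Write $N_i=[A_i,M_i]$ with $M_i\in\gn_i$, and set $\xi_i=M_i^*-M_i\in\gk$. Then $\sum[\xi_i,A_i]=\sum(N_i+N_i^*)=0$, whence
$$\Big|\sum_ie^{s\ad\xi_i}A_i\Big|^2=|\nu|^2-2s^2\sum_i\big\langle[\nu,M_i],[A_i,M_i]\big\rangle+O(s^3).$$
On $\gn_i$, the operators $\ad\nu$ and $\ad A_i$ commute and are positive definite. Minimality forces $M_i=0$, which proves \eqref{eq:direct}.

The $\gn_i$ are the conormal spaces at $[\nu]$ of the cells $k_iv_i^{-1}B[v_i\nu]$, so these cells meet transversally. Let $\alpha$ be a simple root with $(\alpha,\nu)>0$, and let $\varpi$ be its fundamental weight. Then $(v_i\varpi)$ is intersecting. Taking the trace of $\ad\varpi$ in \eqref{eq:direct} and using \eqref{eq:defect}, we get $\sum(\rho,v_i\varpi)=-(\rho,\varpi)$. Therefore
$$(\nu,\varpi)=\sum_i(\lambda_i-t\rho,v_i\varpi)\leq t(\rho,\varpi).$$
Write $t\rho-\nu=\gamma_+-\gamma_-$, where $\gamma_\pm$ are nonnegative combinations of disjoint sets of simple roots. The simple roots occurring in $\gamma_-$ are orthogonal to $\nu$, by what precedes. So $0\leq(t\rho-\nu,\gamma_-)\leq-|\gamma_-|^2$, and the claim follows.

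Finally, let $Z$ lie on the three Schubert varieties of types $w_i\omega$ for the flags defined by the $A_i$. By \eqref{eq:ray},
$$\sum_i(\mu_i,w_i\omega)\leq(\nu,Z)\leq(\nu,\omega)\leq t(\rho,\omega).$$
Let $t$ tend to $1$ and apply \eqref{eq:defect}.
\end{proof}

\section{Folding}\label{sec:fold}

\subsection{Lifting the weights}

\para{Notation.}
In this section $\hG$ is simply connected of type $D_3$, $D_4$, $A_5$ or $E_6$, and $\sigma$ is a pinned diagram involution. The group $G=\hG^\sigma$ has type $B_2$, $B_3$, $C_3$ or $F_4$. Objects attached to $\hG$ carry a hat, and its roots have squared length $2$.

Decompose $\hat\ga=\ga\oplus\ga'$ into the eigenspaces of $\sigma$ for $1$ and $-1$, and write $\chi=\bar\chi+\chi'$ accordingly. Then $\chi\mapsto\bar\chi$ is restriction to $T$, and $W=\hW^\sigma$. The long roots of $G$ are the $\sigma$-fixed roots of $\hG$. A short root $\alpha$ is the restriction of two roots $\alpha\pm r_\alpha$, with $|r_\alpha|=1$. A {\it lift} of a triple $\lambda$ is a triple of dominant integral weights $\hl_i=\lambda_i+a_i$ of $\hG$, with $a_i\in\ga'$.

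\begin{lemma}\label{lem:transfer}
If $\hl$ is a lift of $\lambda$ and $m_{\hG}(\hl)\neq0$, then $m_G(\lambda)\neq0$.
\end{lemma}

Statements of this kind go back to \cite{BK10}.

\begin{proof}
Let $\mathcal U$ be the algebra generated by the negative Chevalley generators $f_j$ of $\hG$. Let $p_j$ and $q_j$ be the coordinates of $\hl_1$ and $\hl_2$. By \cite{PRV}, $m(\hl)$ is the dimension of the part of weight $\hl_3^*-\hl_1-\hl_2$ in
$$\mathcal U\Big/\sum_j\big(f_j^{p_j+1}\mathcal U+\mathcal Uf_j^{q_j+1}\big).$$
Each of these one-sided ideals is spanned by a subset of the canonical basis, and monomials in the $f_j$ have nonnegative coordinates in that basis \cite[Chapter 14]{Lusztig}. So some coordinate function $\ell$ of the required weight kills the ideals. It is positive on some monomial.

The generators of $G$ are the sums $f_J=\sum_{j\in J}f_j$ over the orbits $J$ of $\sigma$. Thus $\ell$ is positive on a monomial in the $f_J$, of weight $\lambda_3^*-\lambda_1-\lambda_2$. The coordinate of $\lambda_1$ at $J$ is $p_J=\sum_{j\in J}p_j$, and the $f_j$ with $j\in J$ commute. Hence $f_J^{p_J+1}\in\sum_jf_j^{p_j+1}\mathcal U$. The same argument applies on the other side. So the corresponding quotient for $G$ is nonzero in the required weight.
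\end{proof}

\para{Small lifts.}\label{par:plane}
Suppose that $\hG$ has type $A_5$ or $E_6$. Let $\beta_1$ be an end node moved by $\sigma$ and let $\beta_2$ be its neighbour. Let $e_1,e_2\in\ga'$ be the projections of their fundamental weights. The weight lattice projects onto $\Lambda=\ZZ e_1+\ZZ e_2$, and
$$|me_1+ne_2|^2=(m^2+mn+n^2)/3.$$
The root lattice projects onto the sublattice $\Lambda_0$ of index $3$ spanned by $r_1=2e_1-e_2$ and $r_2=2e_2-e_1$. Up to sign, the $r_\alpha$ are $r_1$, $r_2$ and $r_1+r_2$. Their products with $me_1+ne_2$ are $m/2$, $n/2$ and $(m+n)/2$.

Call a dominant weight of $E_6$ {\it almost regular} if it is orthogonal to at most two simple roots, and these, when there are two, are at distance at least $3$ in the Dynkin diagram.

\begin{lemma}\label{lem:lift}
Let $\lambda$ be a regular integral triple with sum in $Q$. It has a lift with sum in $\hat Q$ such that $\sum|a_i|\leq\sqrt3$. In type $E_6$, the $\hl_i$ can be taken almost regular.
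\end{lemma}

\begin{proof}
In type $D_{n+1}$, the $a_i$ are the last coordinates. Either none or two of the $\lambda_i$ are half-integral. In the first case take $(a_i)=(0,0,0)$ or $(1,0,0)$. In the second, give those two weights the last coordinates $\frac12$ and $\pm\frac12$, and the third one $0$. One choice has the right parity.

In types $A_5$ and $E_6$, let $l_1,l_2\geq1$ be the coordinates of $\lambda_i$ at $\bar\beta_1,\bar\beta_2$. The weight $\lambda_i+m_1e_1+m_2e_2$ is dominant integral if and only if $|m_j|\leq l_j$ and $m_j\equiv l_j\bmod2$. So we may take $a_i$ among $0$, $\pm e_1$, $\pm e_2$, $\pm(e_1-e_2)$, with a free sign. The six nonzero vectors have length $1/\sqrt3$ and are nonzero in $\Lambda/\Lambda_0$.

Unless exactly one $a_i$ is nonzero, we can choose the signs so that $\sum a_i\in\Lambda_0$. In the remaining case we achieve this by changing a zero $a_i$ to $\pm2e_1$, which is allowed because its $l_1$ is even and positive. The bound on $\sum|a_i|$ and almost regularity are clear.

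Since $\hat Q$ restricts onto $Q$, we have $\sum\hl_i\in\hat Q+v$ for an integral weight $v\in\ga'$. Then $v\in2\Lambda\cap\Lambda_0=2\Lambda_0\subset\hat Q$.
\end{proof}

\subsection{Comparison of the two cones}

\para{Orbits of $G$.}
Let $\omega$ be a fundamental weight of $\hG$. The pair $(\hG,G)$ has minimal rank, so every $G$-orbit in $\hG/\hat P(\omega)$ contains a point $[\chi]$ with $\chi\in\hW\omega$ \cite{Res}. Using $W$, we may assume that $\bar\chi$ is dominant. Set
$$\Psi=\{\alpha\in\Phi^+\text{ short}:(\alpha,\bar\chi)<|(r_\alpha,\chi')|\},\qquad
R=\{\alpha\in\Phi^+\setminus\Psi:(\alpha,\bar\chi)>0\}.$$

\begin{prop}\label{prop:orbit}
Let $(\chi_i^0)\in(\hW\omega)^3$ be intersecting. There are elements $\chi_i\succeq\chi_i^0$ of $\hW\omega$ and a $W$-orbit in $\hW\omega$ with the following property. For each $\chi$ in this orbit with $\bar\chi$ dominant, there are $w_i\in W$ such that:
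\begin{enumerate}
\item $|\chi_i'|\leq|\chi'|$ and $w_i\chi\succeq\chi_i$;
\item $(w_i\bar\chi)$ is intersecting for $G$, and $\sum_{\alpha\in I}x_\alpha\geq0$ for every upper ideal $I$ of $\Phi^+$;
\item the number $f=\sum_i(\rho,w_i\chi-\chi_i)$ satisfies $2f+\sum_{\alpha\in R}x_\alpha\geq\#\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\chi\in\hW\omega$ be any element with $\bar\chi$ dominant, and set $C=\hB[\chi]$. For a positive root $\beta$ of $\hG$ we have $(\beta+\sigma\beta,\chi)\geq0$. So restriction maps the positive roots with $(\beta,\chi)<0$ bijectively onto $\Psi$. It follows that the orbit of $[\chi]$ under the unipotent radical of $B$ is open in $C$. It is also closed, because $C$ is affine. Hence
$$Y=\{(gB,p):g\in G,\ p\in gC\}$$
is homogeneous under $G$, of dimension $\#\Phi^++\#\Psi$.

Let $Y(w,\eta)\subset Y$ be defined by $g\in BwB$ and $p\in\hB[\eta]$. Its dimension is $\ell(w)+\dim(wC\cap\hB[\eta])$. A unipotent group $U$ normalized by $\hat T$ acts simply transitively on $wC$, and $U=(U\cap\hB)(U\cap\hB^-)$. The first factor has dimension $\#(\Psi\cap\Phi_w)$ and preserves $\hB[\eta]$. The orbit of $[w\chi]$ under the second lies in $\hB^-[w\chi]$.

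So if $Y(w,\eta)$ is nonempty, then $\hB^-[w\chi]\cap\hB[\eta]$ is nonempty and $w\chi\succeq\eta$. The dimension of this Richardson variety is the length of a saturated Bruhat chain from $w\chi$ to $\eta$. That length is at most $(\hat\rho,w\chi-\eta)$, hence at most $2(\rho,w\chi-\eta)$, since $2\rho-\hat\rho$ is dominant. Thus
\begin{equation}\label{eq:codim}
\operatorname{codim}Y(w,\eta)\geq\#(\Phi_w\setminus\Psi)+\#\Psi-2(\rho,w\chi-\eta).
\end{equation}

Choose $g_1,g_2,g_3\in G$ general enough for Kleiman's theorem to apply to all these strata, and to the Schubert cells of $G/B$. The varieties $g_i\overline{\hB[\chi_i^0]}$ have a common point $p$. Define $\chi_i$ by $p\in g_i\hB[\chi_i]$. The $G$-orbit of $p$ gives the $W$-orbit of the statement. After a simultaneous translation, $p=[\chi]$.

A regular dominant one-parameter subgroup of $T$ contracts $\hB[\chi_i]$ to $[\chi_i]$, so $[\chi_i]\in\overline{G[\chi]}$. Therefore the pair $([\chi_i],[\sigma\chi_i])$ lies in the closure of the $\hG$-orbit of $([\chi],[\sigma\chi])$. This gives $(\chi_i,\sigma\chi_i)\geq(\chi,\sigma\chi)$, that is, $|\chi_i'|\leq|\chi'|$.

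Let $H$ be the connected centralizer of $\chi$ in $G$. Its positive roots are the elements of $\Phi^+\setminus(\Psi\cup R)$; let $d$ be their number. The subvariety $HB/B\times\{p\}$ of $Y$ has dimension $d$. Choose $w_i$ such that its general point lies in $g_iY(w_i,\chi_i)$. This completes (1). Kleiman's theorem and \eqref{eq:codim} give
$$d\leq\sum_{\alpha\in\Phi^+\setminus\Psi}x_\alpha-\#\Psi+2f,$$
and (3) follows from $x_\alpha\leq1$.

The cells $g_iBw_iB/B$ meet transversally. Identify the cotangent space at a common point with $\bigoplus_{\alpha>0}\gG_\alpha$. The three conormal spaces are independent, and the $i$-th one meets the $B$-submodule $\bigoplus_{\alpha\in I}\gG_\alpha$ in dimension $\#(I\cap\Phi_{w_i})$. This proves (2).
\end{proof}

\para{Lifting interior points.}

\begin{theo}\label{th:lift}
Let $\lambda$ be a regular integral triple in the interior of $\Gamma(G)$. Every lift $\hl$ with sum in $\hat Q$ and $\sum|a_i|\leq\sqrt3$ belongs to $\Gamma(\hG)$.
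\end{theo}

\begin{proof}
Suppose not. Then $\sum(\hl_i,\chi_i^0)>0$ for some intersecting triple attached to a fundamental weight. This number is an integer, because $\sum\hl_i\in\hat Q$. Apply Proposition~\ref{prop:orbit} and set $S=-\sum(\lambda_i,\chi_i)$. Then
$$1\leq\sum_i(\hl_i,\chi_i)=-S+\sum_i(a_i,\chi_i')\leq-S+\sqrt3\,|\chi'|.$$
We obtain a contradiction by proving that
\begin{equation}\label{eq:goal}
S>\sqrt3\,|\chi'|-1.
\end{equation}

If $|\chi'|^2\leq1/3$, then $\bar\chi\neq0$. Since $\lambda$ is interior, $S\geq-\sum(\lambda_i,w_i\bar\chi)>0$, and \eqref{eq:goal} holds.

Assume now that $|\chi'|^2>1/3$. Propositions \ref{prop:margin} and \ref{prop:orbit} give
\begin{equation}\label{eq:S}
S\geq f+\sum_{\alpha>0}x_\alpha(\alpha,\bar\chi)\geq\tfrac12\#\Psi+\sum_{\alpha>0}c_\alpha x_\alpha,
\end{equation}
where $c_\alpha=(\alpha,\bar\chi)-\frac12$ for $\alpha\in R$, and $c_\alpha=(\alpha,\bar\chi)$ otherwise. Note that $(\alpha,\bar\chi)\in\frac12\ZZ$, so $c_\alpha\geq0$. If $c$ is nondecreasing on $\Phi^+$, the last sum is nonnegative by Proposition~\ref{prop:orbit}(2). This is the case when $\Psi$ is orthogonal to $\bar\chi$.

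\smallskip
{\it Type $D_{n+1}$.} Here $|\chi'|=1$ and $\bar\chi=\eps_1+\dots+\eps_{p-1}$ with $p\leq n-1$. So $\Psi=\{\eps_p,\dots,\eps_n\}$ and $S\geq1$.

\smallskip
{\it Type $A_5$.} The weight $\chi$ corresponds to a subset of $\{1,\dots,6\}$. Record the sizes of its intersections with the three pairs $\{j,7-j\}$. Up to order, they are $(2,1,0)$, $(2,0,0)$ or $(2,2,0)$. In the first case $|\chi'|^2=1$ and $\#\Psi=2$. In the other two $|\chi'|^2=4/3$ and $\#\Psi=4$. Each time $\Psi$ is orthogonal to $\bar\chi$, and \eqref{eq:goal} follows.

\smallskip
{\it Type $E_6$.} Use Bourbaki's coordinates for $F_4$. The short roots fall into three classes of eight: the $\pm\eps_j$, and the $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, or an odd, number of minus signs. Reflections in long roots act transitively on each class and trivially on $\ga'$. So the classes correspond to the three lines $\RR r_\alpha$. Moreover $(r_\alpha,\chi')\equiv(\alpha,\bar\chi)\bmod\ZZ$.

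We have $|\chi|^2\in\{4/3,2,10/3,6\}$ and $|\bar\chi|^2\in\ZZ$. By Paragraph~\ref{par:plane}, the possibilities are as follows.
$$
\begin{array}{c|c|c|c|c}
|\chi'|^2&\bar\chi&\text{the numbers }|(r_\alpha,\chi')|&\#\Psi&\text{lower bound for }S\\ \hline
1&\eps_1&1,\ 1/2,\ 1/2&3&3/2\\
1&2\eps_1+\eps_2&1,\ 1/2,\ 1/2&2&1\\
4/3&0&1,\ 1,\ 0&8&4\\
4/3&\eps_1+\eps_2&1,\ 1,\ 0&4&2\\
3&\frac12(3,1,1,1)&3/2,\ 3/2,\ 0&6&3\\
7/3&\eps_1&3/2,\ 1,\ 1/2&7&2\\
4&\eps_1+\eps_2&2,\ 1,\ 1&8&3
\end{array}
$$
The last column implies \eqref{eq:goal}, and it remains to justify it. In the first four rows, $\Psi$ is orthogonal to $\bar\chi$. In the fifth, $\Psi$ consists of all roots with $(\alpha,\bar\chi)=1/2$, so $c$ is again nondecreasing.

In the sixth row, $\Psi$ consists of $\eps_2,\eps_3,\eps_4$ and the four positive roots of one half-integral class. Reflecting $\chi$ in $\eps_4$ if necessary, we may assume that this is the even class. Let $I$ be the set of roots with $(\alpha,\eps_1)>0$, other than the simple root $\frac12(1,-1,-1,-1)$. It is an upper ideal. The function $c$ vanishes outside $I$ and on three elements of $I$, and equals $1/2$ on the others. Hence $\sum c_\alpha x_\alpha\geq-3/2$.

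In the last row, $\bar\chi$ is the highest root $\theta$. The set $\Psi$ consists of six roots orthogonal to $\theta$ and two roots $\gamma,\delta$ with $\gamma+\delta=\theta$. Thus
$$\sum c_\alpha x_\alpha=\tfrac12\sum_{(\alpha,\theta)>0}x_\alpha+x_\theta+\tfrac12(x_\gamma+x_\delta).$$
The first two terms are nonnegative. In particular $\theta$ lies in at most one $\Phi_{w_i}$, and only that set can contain both $\gamma$ and $\delta$. So $x_\gamma+x_\delta\geq-2$ and $S\geq3$.
\end{proof}

\section{Almost regular weights of $E_6$}\label{sec:E6}

In this section $G$ has type $E_6$, and we drop the hats. Weights are identified with cocharacters of the adjoint group.

\begin{theo}\label{th:E6}
Saturation holds at every triple of almost regular dominant integral weights.
\end{theo}

\subsection{Reduction to two subgroups}

\para{Paths.}
Let $\lambda,\mu,\xi$ be dominant. A {\it dominant path} is a continuous map $y$ from $[0,1]$ to the dominant chamber, going from $\lambda$ to $\xi$, with successive velocities $v_0\mu,\dots,v_k\mu$. Here $v_0>\dots>v_k$ is a saturated Bruhat chain, and the change from $v_{j-1}$ to $v_j=s_{\gamma_j}v_{j-1}$ occurs at a time $t_j$, with $0\leq t_1\leq\dots\leq t_k\leq1$.

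For integral weights, Littelmann's rule \cite{Lit} says that $V_\xi\subset V_\lambda\otimes V_\mu$ if and only if some dominant path has $(\gamma_j,y(t_j))\in\ZZ$ for all $j$. The rule is usually stated with chains in $W\mu$; for the passage to chains in $W$, see \cite[Section 4]{LS}. By dilation and compactness, a dominant path exists whenever $(\lambda,\mu,\xi^*)\in\Gamma(G)$.

A {\it folded path} goes from $\lambda$ to a point of $W\xi$ and may leave the chamber. Its velocities $\eta_j\in W\mu$ satisfy $\eta_j=s_{\beta_j}\eta_{j-1}$, for roots $\beta_j$ with $(\beta_j,\eta_j)\geq0$ and $(\beta_j,y(t_j))\geq0$. Its projection to the dominant chamber is a dominant path. Conversely, a dominant path is a folded path, and a fold with $(\beta_j,y(t_j))=0$ can be removed by reflecting the rest of the path. With $m_j=t_j(\beta_j,\eta_j)$, we have
\begin{equation}\label{eq:path}
y(t)=\lambda+t\eta_j-\sum_{l\leq j}m_l\beta_l\qquad(t_j\leq t\leq t_{j+1}).
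\end{equation}

\begin{prop}\label{prop:H}
Let $(\lambda_i)\in\Gamma(G)$ be integral, with sum in $Q$ and without invariants. There are a subgroup $H\supset T$ of type $A_2^3$ or $A_5A_1$ and a triple $(\mu_i)\in\Gamma(H)$ such that $\mu_i\in W\lambda_i$ and $\sum\mu_i$ is not in the root lattice of $H$.
\end{prop}

The maximization below adapts the one used in type $D$ in \cite[Section 2]{OA}.

\begin{proof}
First let $(\lambda,\mu,\xi^*)$ be a general point of $\Gamma(G)$. Choose a dominant path maximizing $J=\frac12\int_0^1|y|^2$. Unfold it so that every fold has $0<t_j<1$ and $(\beta_j,y(t_j))>0$.

Let $\tau_1<\dots<\tau_n$ be the distinct folding times, and $d_1,\dots,d_n$ the jumps of the velocity. The $\tau_k$ can be moved slightly, and the endpoint then moves by $-\sum\delta\tau_k\,d_k$. We have
$$\frac{\partial J}{\partial\tau_k}=-\Big(\int_{\tau_k}^1y,\,d_k\Big),\qquad
\delta^2J=\int_0^1|\delta y|^2+\sum_k(y(\tau_k),d_k)(\delta\tau_k)^2.$$
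The second variation is positive definite, so the $d_k$ are independent. Since $\xi$ is general, they form a basis. Hence $\lambda$ and the $\tau_k$ are general. So the points $y(\tau_k)$ are regular, and $y$ meets the walls one at a time.

We claim that each jump is a Bruhat cover, for the order defined by the chamber of $y(\tau_k)$. Choose $p$ such that $\phi_k=p+\int_{\tau_k}^1y$ is orthogonal to $d_k$ for all $k$. Suppose that the $k$-th jump, from $\eta_-$ to $\eta_+$, is not a cover. Every face of a Bruhat interval polytope is a Bruhat interval polytope \cite[Section 7]{TW}. So the segment $[\eta_-,\eta_+]$ is not a face of the convex hull of the interval. Hence some $\eta$ strictly between them in the Bruhat order satisfies $(\phi_k,\eta-\eta_-)\geq0$.

Insert a short piece of velocity $\eta$ just before $\tau_k$, and adjust the times to preserve the endpoint. The first variation of $J$ is $(\phi_k,\eta-\eta_-)\geq0$, and the second is positive by the same formula as above. This contradiction proves the claim.

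The path therefore has six folds, whose roots $\beta_j$ form a basis of $\ga$. The Bruhat chain of its projection consists of these six covers and of simple reflections at the wall crossings.

Now let $(\lambda,\mu,\xi^*)$ tend to $(\lambda_i)$, along a sequence on which the discrete data are constant. In the limit, \eqref{eq:path} gives
$$b:=\lambda_1+\eta_6-y(1)=\sum m_j\beta_j,\qquad b\in Q.$$
If all $m_j$ were integers, so would be all $(\beta_j,y(t_j))$, and Littelmann's rule would give an invariant. So $b\notin\sum\ZZ\beta_j$.

The roots in this lattice form a proper closed subsystem of rank $6$, hence of type $A_2^3$ or $A_5A_1$. Let $H$ be the corresponding subgroup. The limit is a rational folded path for $H$. After dilation, Littelmann's rule for $H$ shows that the $H$-dominant conjugates of $\lambda_1$, $\eta_6$ and $-y(1)$ form a point of $\Gamma(H)$.
\end{proof}

\subsection{Bundles on the projective line}

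\para{The theta divisor.}
Fix three finite points $z_i\in\PP^1$, and let $D=z_1+z_2+z_3$. Let $(\lambda_i)$ be dominant integral with sum in $Q$, and set $X=\prod G/P(\lambda_i)$.

A point $x\in X$ is represented by cocharacters $\mu_i$ conjugate to the $\lambda_i$. Let $\cE_x$ be the bundle, for the adjoint group, obtained by modifying the trivial one by $(z-z_i)^{-\mu_i}$ at $z_i$. Near $z_i$, the sections of $\ad\cE_x$ are the $\gG$-valued functions whose coefficient of $(z-z_i)^{-k}$ has $\mu_i$-weights at least $k$, for all $k$. The trivial connection is logarithmic on $\cE_x$.

\begin{lemma}\label{lem:theta}
If some $\cE_x$ is trivial, then $m(\lambda)\neq0$.
\end{lemma}

\begin{proof}
The nontrivial $G$-bundles on $\PP^1$ form a Cartier divisor $\Theta$ in the stack of $G$-bundles. The determinant of the cohomology of $\ad\cE(-1)$ has divisor $24\Theta$, where $24$ is the Dynkin index of $\gG$ \cite{KNR,Faltings}.

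Since $\sum\lambda_i\in Q$, our family lifts to $G$ locally on $X$ for the \'etale topology. So the determinant defines a $G$-stable effective divisor on $X$ whose multiplicities are divisible by $24$. Up to sign, its line bundle has weight $\sum_\alpha(\alpha,\lambda_i)\alpha=24\lambda_i$ on the $i$-th factor, and effectivity fixes the sign. Dividing the divisor by $24$ gives an invariant of weight $\lambda$.
\end{proof}

\para{A nilpotency condition.}
Suppose that no $\cE_x$ is trivial. Let $X^\circ$ be the set of $x$ such that the splitting type of $\cE_x$ is a root. It is open, since such a bundle deforms only to itself or to the trivial bundle. For $x\in X^\circ$, the bundle $\ad\cE_x$ has one summand $\cO(2)$ and none of larger degree. So $H^0(\ad\cE_x\otimes\Omega^1)$ is spanned by one form $s(z)\,dz$.

\begin{prop}\label{prop:nil}
Let $x\in X^\circ$. Fix a rational grading of $\gG$ and a holomorphic frame of $\cE_x$ on a small disc. Suppose that, in this frame, the trivial connection is $\partial_z+F+F'$, where $F$ has degree $-1$ and $F'$ has degrees $\geq0$. Suppose also that $s$ is homogeneous of degree $m\geq0$. Then $F+s$ is nilpotent.
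\end{prop}

\begin{proof}
The Kodaira--Spencer map vanishes on $X^\circ$. By Serre duality, every $\varphi\in H^0(\ad\cE_x\otimes\Omega^1)$ has zero residues as a $\gG$-valued form. So $\varphi=d\psi$, with $\psi$ rational and $\psi(\infty)=0$.

Let $\xi_i$ be the constant term of $\psi$ at $z_i$. Then $\psi-\xi_i$ is a local section of $\ad\cE_x$. Hence $1+\epsilon\psi$ is an isomorphism from $\cE_x$ to the bundle attached to the flags $(1+\epsilon\xi_i)x_i$, where $\epsilon^2=0$. The formulas $\dot x_i=\xi_ix_i$ and $\dot\varphi=[\psi,\varphi]$ therefore define a vector field on the variety of pairs $(x,\varphi)$.

Follow its integral curve from $(x,s\,dz)$. For $z\notin D$, define $g_t(z)$ in the adjoint group by $\dot g_t=\psi_tg_t$ and $g_0=1$. Then $\varphi_t=g_t\cdot\varphi_0$, so $g_t^{-1}dg_t=t\varphi_0$.

Thus $d+t\varphi_0$ has trivial monodromy for small $t$. It is logarithmic on $\ad\cE_x$, with residues independent of $t$. So $g_t$ is rational in $z$, with poles on $D$ of bounded order. Its coefficients form the unique solution of a linear system depending polynomially on $t$, so they are rational in $t$. Consequently, for any local holomorphic function $v$ with values in $\gG$,
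$$(\partial_z+t\ad s)^kv=g_t^{-1}\partial_z^k(g_tv)=O(t^C)\qquad(t\to\infty),$$
with $C$ independent of $k$.

Pass to the given frame, put $t=\tau^{m+1}$, and rescale the part of degree $j$ by $\tau^{-j}$. The operator becomes $\partial_z+\tau\ad(F+s)+O(1)$. Its $k$-th power has leading term $\tau^k\ad(F+s)^k$, which must vanish for large $k$.
\end{proof}

To contradict this proposition we use Kostant's cyclic elements \cite{Kostant}: {\it a sum of nonzero root vectors, whose roots form the extended Dynkin diagram of a subsystem, is not nilpotent.}

\subsection{Vector bundles}

\para{Sections.}
Let $V$ be a vector space with three decreasing $\ZZ$-filtrations; we call their jumps {\it weights}. The same construction gives a vector bundle $\cE$ with a logarithmic connection $\cE\to\cE\otimes\Omega^1(D)=\cE(1)$. Its residues are semisimple, with eigenvalues opposite to the weights.

The subbundles stable under the connection correspond to the subspaces $V_0\subset V$. We call them {\it flat}, and write $\deg V_0$ for their degree. A section is {\it nondegenerate} if its values span $V$.

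For large $M$, let $\cP=H^0(\cO(MD)(-1))$. Each point of $\PP^1$ defines a flag in $\cP$, by order of vanishing. Sections of $\cE(-1)$ are the linear maps $V^*\to\cP$ compatible with the three filtrations. By a theorem of Eisenbud and Harris \cite[Theorem 2.3]{EH}, Schubert cells for the flags at distinct points meet in the expected dimension, if they meet at all.

\begin{lemma}\label{lem:EH}
Suppose that the three filtrations of $V$ are general.
\begin{enumerate}
\item We have $h^0(\cE(-1))\leq\max\deg V_0$, where $V_0$ runs over all subspaces of $V$.
\item Impose on a nondegenerate section of $\cE(-1)$ local conditions of codimensions $c_j$ at distinct points. Suppose that each condition involves only the section and the filtration of $V$ at that point, if there is one. Suppose also that it is invariant under ${\rm GL}(V)$ and under the stabilizer of the flag of $\cP$ at that point. Then the solutions have dimension at most $\deg V-\sum c_j$. If a point is allowed to vary, its $c_j$ is replaced by $c_j-1$.
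\end{enumerate}
\end{lemma}

Replacing general flags by special ones with proper intersections is an idea of \cite{BK10}.

\begin{proof}
Let $X_V$ be the variety of triples of filtrations.

(1) Let $h$ be the general value of $h^0(\cE(-1))$, and let $Y$ be the variety of triples of flags in $\cP$. Let $Z$ be the variety of $(y,x,u)$, where $u:V^*\to\cP$ is compatible with $x\in X_V$ and $y\in Y$, and its image lies in three prescribed Schubert cells for $y$. It fibres over the variety of pairs $(y,\operatorname{im}u)$, with irreducible fibres of constant dimension. So it is irreducible.

Prescribe the cells given by a general section for general $x$. By \cite{EH}, the fibre of $Z$ over our special flags has dimension $\dim Z-\dim Y$. Hence $\dim Z\geq\dim Y+\dim X_V+h$. Some fibre of $Z\to Y\times X_V$ has dimension $h$, so this map is dominant with general fibre of dimension $h$.

Thus $h$ is at most the dimension of the space of morphisms between general representations of the star-shaped quiver, with the dimension vectors of $V^*$ and $\cP$. By Schofield's formula \cite[Theorem 5.4]{Schofield}, that dimension is the maximum of the Euler form $\langle\,\cdot\,,\cP\rangle$ over the quotients of $V^*$. It is attained when the kernel $V_0^\perp$ carries the induced filtrations, and the Euler form is then $\deg V_0$.

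(2) Regard compatibility with the filtrations as part of the local conditions. The injective maps whose image lies in a given Schubert cell form one orbit of the two groups. So the filtrations satisfying the local condition form a set whose dimension depends only on the cell. By \cite{EH}, the codimensions of the cells add. Hence the codimensions of the conditions on pairs $(x,u)$, with $u$ injective, add to a lower bound for the codimension of their intersection. Now take the fibre over a general $x$.
\end{proof}

If $V$ is semistable of dimension $n$ and degree $d$, with $0<d<n$, apply (1) to $\cE(-1)$ and to $\cE^*$. We get
\begin{equation}\label{eq:bal}
\cE\simeq\cO(1)^d\oplus\cO^{n-d}.
\end{equation}

\para{Dimension six.}\label{par:six}
Let $V$ be semistable of dimension $6$ and degree $3$, with general filtrations. We make the following assumption at each $z_i$:
\begin{itemize}
\item[$(*)$] the weights have multiplicity at most $2$; at most two of them are double; and two double weights never differ by $1$.
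\end{itemize}
Let $\cW=\cO(1)^3\subset\cE$. Differentiation induces a map $\delta:\cW\to(\cE/\cW)(1)$, which is a constant $3\times3$ matrix.

\begin{lemma}\label{lem:flat}
No proper flat subbundle contains $\cW$, and no nonzero flat subbundle is contained in $\cW$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first assertion. For this, we show that $\cW$ projects onto each eigenspace of the residue at $z_1$. Let $m\leq2$ be the dimension of the eigenspace. The kernel $\cE'\subset\cE$ of the projection is obtained by lowering the corresponding weight by one. We need $h^0(\cE'(-1))\leq3-m$.

Proper subspaces of $V$ have degree at most $2$. So Lemma~\ref{lem:EH}(1) gives the bound, unless $m=2$ and some $V_0$ of degree $2$ does not involve that weight. In that case $V/V_0$ is semistable of dimension $2$ and degree $1$, with a single weight at $z_1$. This is impossible, because its two other filtrations split simultaneously.
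\end{proof}

Suppose that $\delta$ has rank $2$. Let $u\in H^0(\cE(-1))$ span its kernel, and let $\cW_5=\cO(1)^3\oplus\cO^2$ be the preimage in $\cE$ of its image. By Lemma~\ref{lem:flat}, the vectors $u,u'\in\cW$ are independent, and $u''\in\cW_5\setminus\cW$.

\begin{lemma}\label{lem:third}
In this situation, $u'''\notin\cW+\langle u''\rangle$.
\end{lemma}

\begin{proof}
Assume the contrary. Consider the flag of saturated subbundles
$$\langle u\rangle\subset\langle u,u'\rangle\subset\cN=\langle u,u',u''\rangle\subset\cN+\cW\subset\cW_5\subset\cE.$$
Differentiation sends each one into the next. It induces five maps $b_1,\dots,b_5$ between the successive quotients, twisted by $\cO(1)$. The maps $b_2$ and $b_4$ come from $\delta$ and are isomorphisms. The maps $b_1$ and $b_5$ are nonzero by Lemma~\ref{lem:flat}.

The map $b_1$ is given by a pair of linear forms, so there are two cases.
\begin{itemize}
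\item[(A)] $b_1$ has a zero, and $\deg\cN=2$.
\item[(B)] $b_1$ has no zero. The successive quotients then have degrees $1,0,-1,2,1,0$. So $b_5$ is an isomorphism and $b_3\in H^0(\cO(4))$.
\end{itemize}

{\it Suppose that $b_3\neq0$.} Then $u$ is nondegenerate. Its multiples form a line, so by Lemma~\ref{lem:EH}(2) the local conditions it satisfies have total contribution at most $2$.

In case (A), if $b_1$ vanishes outside $D$, then $u$ has a ramification point of weight at least $5$. If it vanishes at $z_i$, then $u(z_i)$ lies in one eigenspace of the residue. Both conditions contribute at least $4$, which is impossible.

In case (B), consider a zero of $b_3$ of order $k$. Outside $D$, it is a ramification point of weight $3k$ and contributes $3k-1$.

Suppose that the zero is $z_i$, which we take as origin. Modulo $z^k$, the section $u$ lies in a free direct summand of rank $3$ stable under $z\partial_z$, namely $\cN$. Such a summand is generated by eigenvectors. So this requirement says that the Laurent coefficients of $u$ lie in the terms of an increasing sequence of subspaces of $V$, and it has the invariance needed in Lemma~\ref{lem:EH}(2).

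Let $A$ and $A'$ be the weights of $\cN$ and $\cE/\cN$ at $z_i$. Each consists of three distinct integers, since $b_1,b_2,b_4,b_5$ are isomorphisms. The variety of such summands has a tangent space of dimension
$$n_k=\#\{(a,a')\in A\times A':0\leq a'-a<k\}.$$
So the condition has codimension at least $3k-n_k$. By $(*)$ we have $n_1\leq2$ and $n_2\leq4$: indeed $n_2=5$ would force $A=\{a,a+1,a+2\}$ and $A'=A+1$. Also $n_4\leq9$. Hence a zero of order $1,2,3,4$ contributes at least $1,2,2,3$ respectively. The orders add up to $4$, so the total is at least $3$, which is impossible.

{\it Suppose that $b_3=0$.} Then $\cN$ comes from a subspace $N\subset V$. Case (A) contradicts semistability.

In case (B), the filtrations of $N$ are the complete osculating flags of a plane curve unramified outside $D$, whose ramification on $D$ is fixed by the weights. The same holds for $V/N$. By \cite{EH}, such triples of flags form finitely many ${\rm PGL}_3$-orbits, in a variety of dimension $9$.

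So our pairs $(x,N)$ have codimension at least $2$ in the irreducible variety of all pairs with the same relative positions. They dominate $X_V$, so the fibres of that variety over $X_V$ have dimension at least $2$ at every point. Passing to tangent spaces, the filtered linear maps $N\to V/N$ form a space of dimension at least $2$.

Such a map $h$ is determined by $h(u)$, which lies in the $3$-dimensional space $H^0((\cE/\cN)(-1))$. The subbundle $\cO(2)\subset\cE/\cN$ gives a plane in this space. Hence some $h\neq0$ sends $\langle u\rangle$ into $\cO(2)$, by a linear form $l$. Since $h$ commutes with differentiation, it acts by $l$ on all three successive quotients.

So $h:\cN\to\cE/\cN$ is an isomorphism at two of the $z_i$ at least. At those points $V$ has three double weights, contrary to $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:E6}}

Suppose that $(\lambda_i)$ is a counterexample. By Lemma~\ref{lem:theta}, no $\cE_x$ is trivial. Take $H$ and $(\mu_i)$ from Proposition~\ref{prop:H}, and let $x$ be given by general $H$-conjugates of the $\mu_i$.

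The standard representation of each simple factor of $H$ acquires three general filtrations, defined up to shifts, and it is semistable. Its degree modulo its dimension is determined by the class of $\sum\mu_i$ modulo the root lattice of $H$.

\smallskip
{\it Type $A_2^3$.} Choose the standard representations $V_1,V_2,V_3$ so that $V_1\otimes V_2\otimes V_3\subset\gG$ and its weights have the class of $\sum\mu_i$. We may then assume that each $V_j$ has degree $1$. By \eqref{eq:bal}, the splitting type of $\cE_x$ is a root. Moreover $s$ is proportional to $v_1\otimes v_2\otimes v_3$, where $v_j$ spans the summand $\cO(1)$.

By semistability, neither $\langle v_j\rangle$ nor $\langle v_j,v_j'\rangle\simeq\cO(1)\oplus\cO$ is flat. So $(v_j,v_j',v_j'')$ is a frame near a general point. Give it the degrees $(1,0,-1)$. The roots occurring in $F+s$ then form the extended diagram of $E_6$, contrary to Proposition~\ref{prop:nil}.

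\smallskip
{\it Type $A_5A_1$.} Here $\gG=\mathfrak h\oplus(\Lambda^3V\otimes V_2)$, and we may assume that $\deg V=3$ and $\deg V_2=1$.

The roots orthogonal to an almost regular weight form a system contained in $2A_1$. When they form $2A_1$, a root taking the value $1$ on the weight is orthogonal to one of the two factors, because no node is adjacent to both. Hence $V$ satisfies $(*)$.

Again $x\in X^\circ$ by \eqref{eq:bal}, and $s$ spans $\Lambda^3\cW\otimes v$, where $v$ spans the summand $\cO(1)$ for $V_2$. Give the frame $(v,v')$ the degrees $(\frac12,-\frac12)$. We choose a graded frame $e_1,\dots,e_6$ of $V$ according to the rank of $\delta$, which is nonzero by Lemma~\ref{lem:flat}.

{\it Rank $3$.} Take a frame $e_1,e_2,e_3$ of $\cW$, in degree $\frac12$, and its derivatives, in degree $-\frac12$. The roots occurring in $F+s$ form the extended diagram of $D_4$.

{\it Rank $1$.} The successive derivatives of $\cW$ gain at most one dimension at each step, and dually the successive kernels lose at most one. By Lemma~\ref{lem:flat} they form a complete flag. So there is a frame with $e_{j+1}=e_j'$ and $\cW=\langle e_1,e_2,e_3\rangle$. With the degrees $\frac52,\dots,-\frac52$, we obtain the extended diagram of $E_6$.

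{\it Rank $2$, with $u'''\notin\cW_5$.} Take $(e_1,\dots,e_4)=(u,u',u'',u''')$, in degrees $\frac32,\dots,-\frac32$. Complete $e_1,e_2$ to a frame of $\cW$ by a vector $e_5$ with $e_5''\in\cW_5$, and set $e_6=e_5'$. Give $e_5,e_6$ the degrees $\frac12,-\frac12$. We obtain the extended diagram of $D_5$.

{\it Rank $2$, with $u'''\in\cW_5$.} Take $(e_1,e_2,e_3)=(u,u',u'')$. Complete $e_1,e_2$ to a frame of $\cW$ by $e_4$, and set $e_5=e_4'$, $e_6=e_5'$. Use the degrees $2,1,0,0,-1,-2$. By Lemma~\ref{lem:third}, the coefficient $a$ of $e_5$ in $e_3'$ is nonzero.

Consider the extended diagram of $E_6$ from the rank one case. Its central node corresponds to ${\rm SL}(\langle e_3,e_4\rangle)$. Give that node degree $0$ and the six others degree $1$. This defines a $\ZZ/9$-grading of $\gG$, with degree zero group $T\cdot{\rm SL}_2$, in which $F+s$ has degree one.

The components of $F+s$ at the three ends of the diagram are nonzero. Its other components lie in three standard representations of ${\rm SL}_2$, where they define the lines spanned by $e_3$, $e_4$ and $e_3-ae_4$. These lines are distinct. The product of the three end components and the three pairwise determinants is an invariant of $T\cdot{\rm SL}_2$, and it does not vanish at $F+s$. So $F+s$ is not nilpotent \cite{Vinberg}.

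In all four cases we have contradicted Proposition~\ref{prop:nil}.\qed

\section{Proof of the conjecture for $F_4$}

We prove Theorem~\ref{th:main} for the types $B_2$, $B_3$, $C_3$ and $F_4$ together, by induction on the rank. Let $\lambda\in\Gamma(G)$ be regular and integral, with sum in $Q$.

Suppose first that $\lambda$ lies on the boundary of $\Gamma(G)$. Take $L$ and $\mu$ as in Theorem~\ref{th:cone}(3). The triple $\mu$ is regular for $L$ and lies in the eigencone of $[L,L]$. Its sum lies in $Q$ and in the span of the roots of $L$, hence in the root lattice of $L$. Each simple factor of $[L,L]$ has type $A$ or is covered by the induction. Using \cite{KT} for the former, we get $m(\lambda)=m_{[L,L]}(\mu)\neq0$.

Suppose now that $\lambda$ is interior. Let $\hl$ be the lift given by Lemma~\ref{lem:lift}. It belongs to $\Gamma(\hG)$ by Theorem~\ref{th:lift}. Saturation holds at $\hl$: by \cite{KT} in types $D_3=A_3$ and $A_5$, by \cite{KKM} in type $D_4$, and by Theorem~\ref{th:E6} in type $E_6$. So $m_{\hG}(\hl)\neq0$, and Lemma~\ref{lem:transfer} gives $m_G(\lambda)\neq0$.\qed

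\begin{remark}
Regularity is used twice: to find a small lift with sum in the root lattice, and to obtain the margin \eqref{eq:S}. The proof does not determine the singular triples of $F_4$ at which saturation fails.
\end{remark}

\begin{thebibliography}{KKM09}
\small
\bibitem[BK06]{BK06} P. Belkale and S. Kumar, Eigenvalue problem and a new product in cohomology of flag varieties, {\it Invent. Math.} 166 (2006).
\bibitem[BK10]{BK10} P. Belkale and S. Kumar, Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups, {\it J. Algebraic Geom.} 19 (2010).
\bibitem[BS00]{BS} A. Berenstein and R. Sjamaar, Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion, {\it J. Amer. Math. Soc.} 13 (2000).
\bibitem[EH83]{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, {\it Invent. Math.} 74 (1983).
\bibitem[Fal03]{Faltings} G. Faltings, Algebraic loop groups and moduli spaces of bundles, {\it J. Eur. Math. Soc.} 5 (2003).
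\bibitem[HS15]{HS} J. Hong and L. Shen, Tensor invariants, saturation problems, and Dynkin automorphisms, {\it Adv. Math.} 285 (2015).
\bibitem[KKM09]{KKM} M. Kapovich, S. Kumar and J. Millson, The eigencone and saturation for ${\rm Spin}(8)$, {\it Pure Appl. Math. Q.} 5 (2009).
\bibitem[KLM09]{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity, {\it J. Differential Geom.} 81 (2009).
\bibitem[KM06]{KM06} M. Kapovich and J. Millson, Structure of the tensor product semigroup, {\it Asian J. Math.} 10 (2006).
\bibitem[KM08]{KM08} M. Kapovich and J. Millson, A path model for geodesics in Euclidean buildings and its applications to representation theory, {\it Groups Geom. Dyn.} 2 (2008).
\bibitem[Kie21]{Kiers} J. Kiers, On the saturation conjecture for ${\rm Spin}(2n)$, {\it Exp. Math.} 30 (2021).
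\bibitem[Kir84]{Kirwan} F. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem[KT99]{KT} A. Knutson and T. Tao, The honeycomb model of ${\rm GL}_n(\mathbb C)$ tensor products I, {\it J. Amer. Math. Soc.} 12 (1999).
\bibitem[Kos59]{Kostant} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, {\it Amer. J. Math.} 81 (1959).
\bibitem[KNR94]{KNR} S. Kumar, M. S. Narasimhan and A. Ramanathan, Infinite Grassmannians and moduli spaces of $G$-bundles, {\it Math. Ann.} 300 (1994).
\bibitem[LS14]{LS} C. Lenart and M. Shimozono, Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds, {\it Amer. J. Math.} 136 (2014).
\bibitem[Lit94]{Lit} P. Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, {\it Invent. Math.} 116 (1994).
\bibitem[Lus93]{Lusztig} G. Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.
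\bibitem[OA26]{OA} OpenAI, Tensor saturation for even spin groups, preprint, September 2026, {\tt github.com/openai/math}.
\bibitem[PRV67]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, {\it Ann. of Math.} 85 (1967).
\bibitem[Res10]{Res} N. Ressayre, Spherical homogeneous spaces of minimal rank, {\it Adv. Math.} 224 (2010).
\bibitem[Rot11]{Roth} M. Roth, Reduction rules for Littlewood--Richardson coefficients, {\it Int. Math. Res. Not.} (2011).
\bibitem[Sch92]{Schofield} A. Schofield, General representations of quivers, {\it Proc. London Math. Soc.} 65 (1992).
\bibitem[TW15]{TW} E. Tsukerman and L. Williams, Bruhat interval polytopes, {\it Adv. Math.} 285 (2015).
\bibitem[Vin76]{Vinberg} E. B. Vinberg, The Weyl group of a graded Lie algebra, {\it Math. USSR-Izv.} 10 (1976).
\end{thebibliography}

\end{document}
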